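\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\uMPS}{uMPS}
\DeclareMathOperator{\Cyc}{Cyc}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\diag}{diag}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\MM{\mathbb{M}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\cN{\mathcal{N}}
\def\cK{\mathcal{K}}
\def\ot{\otimes}

\title{Uniform matrix product states are almost never closed unless they fill the ambient space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Czapli\'nski, Micha\l{}ek and Seynnaeve conjectured that for $D,d\ge2$ and $N\ge3$ the set $\uMPS(D,d,N)$ of uniform matrix product states is closed only if it contains every cyclically symmetric tensor. We prove this for all but finitely many triples $(D,d,N)$. In particular, closedness fails from about $2\log_dD$ sites on, which is asymptotically sharp. Earlier results required the number of sites to be cubic in $D$.
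\end{abstract}

\noindent\textbf{Mathematics Subject Classification} 15A69, 14N07, 81P45

\tableofcontents

\section{Introduction}
A uniform matrix product state describes a translation invariant system of $N$ sites on a ring by $d$ matrices of size $D\times D$. When the set $\uMPS(D,d,N)$ of such states is not closed, a best approximation by one of them need not exist. This motivated questions of Hackbusch and Grasedyck on the closedness of tensor network formats. Landsberg, Qi and Ye \cite{LQY} showed non-closedness for site-dependent matrices and $d\ge D^2$. Harris, Micha\l{}ek and Sert\"oz \cite{HMS} gave uniform examples with $D=2$.

Czapli\'nski, Micha\l{}ek and Seynnaeve \cite{CMS} settled the case $D=2$. For general $D$ they used the $W$-state and a bound from \cite{PVWC} to prove non-closedness for $N>6(D-1)(C_D+1)$, where $C_D$ is the injectivity radius. The estimates $C_D=O(D^2\log D)$ of Micha\l{}ek and Shitov \cite{MS} and $C_D=O(D^2)$ of Shitov \cite{Sh} make this a condition of order $D^3$. Barthel, Lu and Friesecke \cite{BLF} obtain a similar range from the same state. To our knowledge no better range was known. The conjecture of \cite[Section 3.1]{CMS} asks for much more: if $D,d\ge2$ and $N\ge3$, then $\uMPS(D,d,N)$ should be closed only when it fills the space of cyclically symmetric tensors.

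Our main result, Theorem \ref{main}, is that \emph{this conjecture holds for all but finitely many triples $(D,d,N)$}. In particular it holds for all $D$ and $d$ once $N$ exceeds an absolute constant $N_0$. We do not decide the finitely many remaining triples, and our bounds on them are far too large for a computer check.

For large $D$ we do not exhibit a particular missing tensor. We show instead that the closure of $\uMPS(D,d,N)$ contains a very large linear subspace. If the set were closed and did not fill, the preimage of this subspace would have smaller codimension than its equations allow. As a by-product we obtain an asymptotic form of the conjecture of \cite{CMS} on the expected dimension. Table \ref{tab} lists the ranges that we treat separately.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}\hline
Range & Method & Result\\ \hline
$d>D^2$ & properness & Corollary \ref{smallcor}\\
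$D\ge32$, $N\ge72\lceil\log_2D\rceil$ & properness & Corollary \ref{smallcor}\\
$N\ge N_0$, $D\ge d^{N/100}$ & linear subspaces & Theorem \ref{linear}\\
$N$ fixed, $d$ large, $d-1$ letters fill & linear subspaces & Proposition \ref{larged}\\ \hline
\end{tabular}
\caption{The ingredients of Theorem \ref{main}.}\label{tab}
\end{table}

\subsubsection*{Plan of the article.}
Section \ref{sec:def} fixes notation and recalls what we need from \cite{CMS}. In Section \ref{sec:top} we state the main theorem and deduce it from the results in Table \ref{tab}. Section \ref{sec:crit} proves the criterion involving linear subspaces, and Section \ref{sec:small} deals with small bond dimension. The subspaces are constructed in Section \ref{sec:sites} for large $N$ and in Section \ref{sec:letters} for large $d$. Two appendices contain elementary constructions used along the way.

\section{Definitions and basic properties}\label{sec:def}
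The ground field is $\CC$. Unless we say otherwise, $D,d\ge2$ and $N\ge3$. Let $V=\CC^d$. We identify words in the letters $0,\dots,d-1$ with the standard basis tensors, and write $\CC^{\mathcal S}$ for the span of a set $\mathcal S$ of words. For $M=(M_0,\dots,M_{d-1})$ in $\MM=(\CC^{D\times D})^d$ and a word $w$, let $M_w$ be the corresponding product of matrices.

\begin{defn}
The set $X=\uMPS(D,d,N)$ is the image of the map
\[T_N:\MM\to V^{\ot N},\qquad T_N(M)=\sum_{|w|=N}\tr(M_w)\,w.\]
It lies in the space $\Cyc=\Cyc^N(V)$ of tensors fixed by the cyclic rotation $\sigma$. We say that $X$ \emph{fills} if $X=\Cyc$. A triple $(D,d,N)$ is \emph{exceptional} if $X$ is closed and does not fill.
\end{defn}

The set $X$ is a cone, and its Euclidean and Zariski closures agree. Put $\cyc=1+\sigma+\dots+\sigma^{N-1}$. Counting rotation orbits gives
\[d^N/N\le\dim\Cyc\le d^N/N+d^{N/2}.\]
We use the bilinear form for which the words are orthonormal. For $E\subseteq\Cyc$ we write $E^\perp$ for its annihilator in $\Cyc$.

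\begin{lemma}[{\cite[Sections 2, 3.1 and 3.4]{CMS}}]\label{basic}\leavevmode
\begin{enumerate}
\item $\uMPS(D,d,N)\subseteq\uMPS(D+1,d,N)$.
\item For $d'\ge d$, the coordinate projection maps $\uMPS(D,d',N)$ onto $X$. If $\uMPS(D,d',N)$ is closed, then so is $X$.
\item The quotient $Z$ of $\MM$ by simultaneous conjugation has dimension $(d-1)D^2+1$. Hence $\dim\overline X\le(d-1)D^2+1$. This also holds for $D=1$.
\item For fixed $D$, the set $X$ is not closed once $N$ is large, uniformly in $d$.
\end{enumerate}
\end{lemma}

We describe tuples by directed graphs whose edges carry a letter and a complex weight. The entry $(M_a)_{ij}$ is the total weight of the edges $i\to j$ with letter $a$. Then $(M_w)_{ij}$ is the total weight of the walks from $i$ to $j$ spelling $w$, and $T_N(M)$ is a sum over closed walks of length $N$.

\begin{remark}\label{fills}
If $D\ge Nd^{\lfloor N/2\rfloor}$, then $X$ fills. Indeed, any $T\in\Cyc$ equals $\cyc(T/N)$. Successive rank factorizations write $T/N$ as a product of site-dependent matrices of sizes at most $d^{\lfloor N/2\rfloor}$. Placing these in $N$ cyclically arranged blocks gives $T$, as in \cite{PVWC}.
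\end{remark}

\begin{lemma}\label{network}
Suppose that for each $c\in\{1,\dots,C\}$ we have sets $\cX_c,\cY_c$, each of at most $Q$ nonempty words of length at most $N$. Assume that all words in the sets $\cY_c$ have the same length. For each $(c,c')$ let $u_{c,c'}$ be a linear combination of words $xy$ with $x\in\cX_c$ and $y\in\cY_{c'}$.

Then there is a graph with \emph{terminals} $1,\dots,C$ and at most $2NQC$ other vertices, in which every cycle meets a terminal and the following holds. Call a walk from $c$ to $c'$ with no terminal in its interior a \emph{passage}. The passages from $c$ to $c'$ correspond to the words occurring in $u_{c,c'}$, and their weights are the coefficients of these words.
\end{lemma}
\begin{proof}
For each $x\in\cX_c$ attach a path that starts at $c$ and spells $x$. For each $y\in\cY_{c'}$ attach a path that ends at $c'$ and spells $y$ without its first letter. All these edges have weight $1$. If $xy$ occurs in $u_{c,c'}$, join the end of the first path to the start of the second. The new edge carries the first letter of $y$, and its weight is the coefficient of $xy$.
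\end{proof}

\section{Main results}
\subsection{Topological properties}\label{sec:top}

\begin{theorem}\label{main}
There are only finitely many exceptional triples $(D,d,N)$ with $D,d\ge2$ and $N\ge3$.
\end{theorem}
\begin{proof}
We first show that no triple with $N$ larger than an absolute constant is exceptional. For $D<32$ this is Lemma \ref{basic}(4). For $32\le D<2^{N/100}$ it follows from Corollary \ref{smallcor}, and for $D\ge d^{N/100}$ from Theorem \ref{linear}.

Suppose that $2^{N/100}\le D<d^{N/100}$, and let $d'$ be the largest integer with $d'^{N/100}\le D$. Then $2\le d'<d$ and $D<d'^{N/50}$. By Lemma \ref{basic}(3), $\uMPS(D,d',N)$ does not fill, so by Theorem \ref{linear} it is not closed. By Lemma \ref{basic}(2), $X$ is not closed either.

Now fix $N$ and let $(D,d,N)$ be exceptional. Let $d_0\le d$ be the least number of letters for which $\uMPS(D,d_0,N)$ does not fill. Then $d_0\ge2$, and $(D,d_0,N)$ is exceptional by Lemma \ref{basic}(2). Proposition \ref{larged} bounds $d_0$ in terms of $N$. Remark \ref{fills} then bounds $D$, and Corollary \ref{smallcor} gives $d\le D^2$.
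\end{proof}

\begin{cor}
With finitely many exceptions, $\uMPS(D,d,N)$ is not closed whenever $(d-1)D^2+1<\dim\Cyc^N(\CC^d)$. This inequality holds if
\[N\ge2\log_dD+\log_dN+1.\]
\end{cor}

By Remark \ref{fills}, $X$ is closed when $N\le2\log_dD-2\log_dN$. So for fixed $d$ and $D\to\infty$, the transition takes place at $N=2\log_dD+O(\log\log D)$.

\subsection{Linear subspaces and closedness}\label{sec:crit}
The \emph{load} of a set of words of length $N$ is the largest number of its members that have the same letter in the same position.

\begin{theorem}\label{criterion}
Let $E\subseteq\overline X$ be a linear subspace, and let $\lambda\ge1$ satisfy $D^2\ge16N^5\lambda\ln d$. Assume one of the following:
\begin{enumerate}
\item $\dim\overline X-\dim E+1\le\lambda$;
\item all elements of $E^\perp$ are supported on one set of words of load at most $\lambda$.
\end{enumerate}
Then $(D,d,N)$ is not exceptional.
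\end{theorem}

The proof rests on a lemma saying that trace polynomials form regular sequences. Its first step uses the quadratic weights of Strassen \cite{St} and of Vrana and Christandl \cite{VC}. The stratification in its second step is of the kind used for geometric rank \cite{KMZ}.

\begin{lemma}\label{regular}
Let $K\subseteq\Cyc$ be a subspace of dimension $k\ge1$. Let $\cK$ be the set of the $k$ words that occur as the lexicographically first word of a nonzero element of $K$. Suppose that $\cK$ has load at most $\lambda$ and that $D^2\ge16N^5\lambda\ln d$. Then
\[\{M\in\MM:\langle F,T_N(M)\rangle=0\text{ for all }F\in K\}\]
has codimension at least $k$.
\end{lemma}
\begin{proof}
All zero sets below are cones. Hence their codimension can only drop when we restrict to a linear subspace or pass to a limit of the equations.

\emph{Step 1.} Put $b=\lfloor D/N\rfloor\ge D/(2N)$. Restrict to graphs on the vertices $(p,i)$ with $p\in\ZZ/N$ and $1\le i\le b$, whose edges go from $(p,i)$ to $(p+1,i')$. The weights of these edges form vectors $x^p_{ii'}\in V$. As $F$ is cyclic,
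\[\langle F,T_N(M)\rangle=N\sum_{i_1,\dots,i_N}\langle F,x^1_{i_1i_2}\ot\dots\ot x^N_{i_Ni_1}\rangle .\]
Give $x^p_{ii'}$ the degree $(N-1)(i-i')^2$ if $1\le p<N$, and the degree $-(i-i')^2$ if $p=N$. By Cauchy--Schwarz every term has nonnegative degree. The degree is zero exactly when $i_1,\dots,i_N$ is an arithmetic progression. Different progressions use disjoint variables. Their number $r$ is the number of pairs with $i_1\equiv i_N$ modulo $N-1$. Since $k\le d^N$,
\[r\ge\frac{b^2}{N}\ge\frac{D^2}{4N^3}\ge2N\lambda(1+\ln k).\]
Passing to the terms of degree zero, it suffices to treat the equations
\begin{equation}\label{sums}
\sum_{j=1}^r\langle F,x^1_j\ot\dots\ot x^N_j\rangle=0\qquad(F\in K)
\end{equation}
in independent vectors $x^p_j\in V$.

\emph{Step 2.} For $x=(x^1,\dots,x^{N-1})$ let $F(x)\in V$ be the contraction of $F$ with these vectors in its first $N-1$ positions. Let $K'\subseteq K$ have dimension $k'$. We claim that the set of $x$ for which $F\mapsto F(x)$ has rank at most $i$ on $K'$ has codimension at least $k'/(N\lambda)-i$.

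Rescaling each letter in each position degenerates $K'$ to the span of its lexicographically first words. So we may assume that $K'$ is spanned by $k'$ words of $\cK$. Choosing greedily, we find at least $k'/(N\lambda)$ of them that differ pairwise in every position. For each such word $w$, either the letter $w_N$ is in the image, or $x^p_{w_p}=0$ for some $p<N$. Different words give different letters and different coordinates. This proves the claim.

\emph{Step 3.} Put $x_j=(x_j^1,\dots,x_j^{N-1})$, $K_0=K$ and $K_j=\{F\in K_{j-1}:F(x_j)=0\}$. Stratify the space of $(x_1,\dots,x_r)$ by the numbers $k_j=\dim K_j$. On a stratum, \eqref{sums} is a linear system of rank $k-k_r$ in the vectors $x^N_j$. It remains to show that a stratum with $k_r\ge1$ has codimension at least $k_r$. By Step 2 its codimension is at least
\[\sum_{j=1}^r\max\Big\{0,\ \frac{k_{j-1}}{N\lambda}-(k_{j-1}-k_j)\Big\}.\]
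As $k_r\ge1$, at most $2N\lambda\ln k$ indices $j$ satisfy $k_j\le(1-\frac1{2N\lambda})k_{j-1}$. There are at least $2N\lambda$ other indices, and each of them contributes at least $k_r/(2N\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Suppose that $X$ is closed and does not fill. Put $c=\dim X-\dim E$. Every point of $E$ has a nonempty fibre, of dimension at least $\dim\MM-\dim X$. Thus $T_N^{-1}(E)$ has codimension at most $c$.

Since $\dim X<\dim\Cyc$, there is a subspace $K\subseteq E^\perp$ of dimension $c+1$. Under either assumption, Lemma \ref{regular} applies to $K$. So $T_N^{-1}(E)$ has codimension at least $c+1$, a contradiction.
\end{proof}

\subsection{Small bond dimension}\label{sec:small}
Let $R_L(M)$ be the span of the matrices $M_w$ with $|w|=L$. Let $\cN_L\subseteq\MM$ be the closed set where $R_L(M)\ne\CC^{D\times D}$. Note that $\cN_{L+1}\subseteq\cN_L$.

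The first step of the next proof is a continuous variant of the fundamental theorem of matrix product states \cite{Mol}, with minimal vectors as in \cite{KN}. The second is the usual purity argument for the locus of non-properness, cf.\ \cite{Je}.

\begin{prop}\label{small}
Suppose that $(D,d)\neq(2,2)$, that $N\ge3L$, and that $\cN_L$ has codimension at least two. Then $X$ is not closed.
\end{prop}
\begin{proof}
\emph{Step 1.} We show that if $T_N(M^{(\nu)})\to T_N(M')$ with $M'\notin\cN_L$, then every conjugation invariant polynomial is bounded on the sequence $M^{(\nu)}$.

Replace each $M^{(\nu)}$ by a tuple of least norm in the closure of its conjugacy class. It suffices to show that the new sequence is bounded. If it is not, a subsequence of $M^{(\nu)}/\|M^{(\nu)}\|$ converges to a tuple $M''$ with $T_N(M'')=0$. All conjugates of $M''$ have norm at least $1$. In particular the matrices of $M''$ are not simultaneously strictly triangularizable, so $M''$ has nonzero products of every length.

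For $j\in\{L,2L\}$ let $I_j(M)\subseteq V^{\ot j}$ be the space of linear relations among the $M_w$ with $|w|=j$. It has codimension at most $D^2$, and it lies in the kernel of the flattening $V^{\ot j}\to V^{\ot(N-j)}$ of $T_N(M)$. For $M'$ this flattening has rank $D^2$, because $j,N-j\ge L$. The same then holds for $M^{(\nu)}$ with $\nu$ large. So $I_j(M^{(\nu)})\to I_j(M')$, and therefore $I_j(M')\subseteq I_j(M'')$.

We obtain linear maps $\varphi_j$ on $\CC^{D\times D}$ with $\varphi_j(M'_w)=M''_w$ for $|w|=j$. They satisfy $\varphi_{2L}(AB)=\varphi_L(A)\varphi_L(B)$. Thus $P=\varphi_L(1)$ commutes with the image of $\varphi_L$, and
\[\varphi_L(A)\varphi_L(B)=P\varphi_L(AB).\]
If $P$ were nilpotent, all long products of $M''$ would vanish. So the sum of the generalized eigenspaces of $P$ with nonzero eigenvalue is nonzero. On it, $P^{-1}\varphi_L$ is a unital representation of $\CC^{D\times D}$ of dimension at most $D$. Hence $\varphi_L$ is bijective and $M''\notin\cN_N$. This contradicts $T_N(M'')=0$.

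\emph{Step 2.} By Step 1 the induced map $Z\to\overline X$ has a finite nonempty fibre. So $\dim\overline X=\dim Z=:n$, where $n=(d-1)D^2+1$.

We claim that $\dim T_N(\cN_L)\le n-2$. Tuples without a common invariant subspace have conjugacy classes of dimension $D^2-1$. Those in $\cN_L$ therefore contribute at most $dD^2-2-(D^2-1)=n-2$. The other tuples map into sums $\uMPS(D_1,d,N)+\uMPS(D_2,d,N)$ with $D_1+D_2=D$ and $D_i\ge1$. These have dimension at most $n+1-2(d-1)D_1D_2\le n-2$.

Suppose that $X$ is closed, and let $q$ be a regular function on $Z$. Consider its characteristic polynomial over $\CC(X)$. By Step 1 the coefficients are locally bounded outside the closure of $T_N(\cN_L)$, which has codimension at least two. They are therefore regular on the normalization of $X$. So $q$ is integral over $\CC[X]$, and hence bounded on $T_N^{-1}(0)$.

Now take $M_0=s\diag(1,\zeta,0,\dots,0)$ with $\zeta^N=-1$, and let the other matrices be zero. Then $T_N(M)=0$, while $\tr M_0^{2N}=2s^{2N}$ is unbounded. This is a contradiction.
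\end{proof}

\begin{cor}\label{smallcor}
The set $X$ is not closed if $d>D^2$, or if $D\ge32$ and $N\ge72\lceil\log_2D\rceil$.
\end{cor}
\begin{proof}
If $d>D^2$, then $\cN_1$ has codimension $d-D^2+1\ge2$, and Proposition \ref{small} applies.

In the second case we may assume $d=2$. Put $L=24\lceil\log_2D\rceil$. Lemma \ref{pair} provides $M\notin\cN_L$ such that every nonempty word with $\tr M_w\ne0$ has more zeros than ones. Suppose that $\cN_L$ contains an irreducible hypersurface $\{q=0\}$. This hypersurface is stable under the connected group $GL_D\times GL_2$. So $q$ is conjugation invariant, and it is homogeneous of the same positive degree in $M_0$ and in $M_1$. By \cite{Pr}, $q$ is a polynomial in traces of words. Each of its terms involves a word with at least as many ones as zeros. Hence $q(M)=0$, which contradicts $M\notin\cN_L$.
\end{proof}

\subsection{Many sites}\label{sec:sites}
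Throughout this section $\delta=(dN)^{-6}$. The constants in $O(\delta)$ are absolute, and $N$ exceeds an absolute constant $N_0$. We use repeatedly that, for fixed $\varepsilon>0$, any fixed power of $dN$ is less than $d^{\varepsilon N}$ for large $N$, uniformly in $d$.

\begin{theorem}\label{linear}
If $N\ge N_0$ and $D\ge d^{N/100}$, then $\overline X$ contains a linear subspace $E$ with
\[\dim E\ge(1-O(\delta))\min\{(d-1)D^2+1,\ \dim\Cyc\}.\]
Moreover, $(D,d,N)$ is not exceptional.
\end{theorem}

In particular, in this range $\overline X$ has the expected dimension up to a factor $1-O(\delta)$. We fix the notation
\[g=\lfloor N/200\rfloor,\qquad G=2g+1,\qquad h=1+d+\dots+d^g,\]
and $n_1=\lfloor(N-G)/2\rfloor$, $n_2=N-G-n_1$. The first lemma produces linear subspaces of $\overline X$.

\begin{lemma}\label{degen}
For distinct $c,c'\in\{1,\dots,C\}$ and $1\le t\le G$, let $u^t_{c,c'}\in V^{\ot(N-t)}$. Suppose that $u_{c,c'}=\sum_tu^t_{c,c'}$ and $u_{c,c}=0$ satisfy the hypotheses of Lemma \ref{network}. If $D\ge C(h+2NQ)$, then $\overline X$ contains
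\[\sum_{c\ne c'}\sum_{t=1}^G\cyc\big(V^{\ot t}\ot u^t_{c,c'}\big).\]
\end{lemma}
\begin{proof}
Start with the graph of Lemma \ref{network}. Introduce vertices $(c,x)$ for all words $x$ of length at most $g$, with $(c,\emptyset)$ being the terminal $c$. Let $\eta$ be a parameter. Add \emph{short} edges $(c,x)\to(c,xa)$ and $(c,ax)\to(c,x)$ with letter $a$ and weight $\eta$. For $c\ne c'$, all $x,x'$ and every letter $a$, add a \emph{special} edge $(c',x')\to(c,x)$ with letter $a$ and weight $\beta\eta^{4g+1-|x|-|x'|}$. Here the constant $\beta$ is chosen freely for each special edge. The graph has at most $D$ vertices.

A passage has length at least $N-G>N/2$, so a closed walk of length $N$ contains at most one. Passages change $c$, and short edges do not. So a closed walk without special edges consists of short edges, and has weight $\eta^N$. A closed walk with two or more special edges has weight $O(\eta^{4g+2})$.

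Consider a closed walk with exactly one special edge $(c',x')\to(c,x)$. It contains a passage from $c$ to $c'$ and at least $|x|+|x'|$ short edges. In the case of equality, the short edges spell $x$ before the passage and $x'$ after it. Therefore
\[\lim_{\eta\to0}\eta^{-4g-1}T_N=\sum\beta\,\cyc\big(x'ax\ot u^{|x'ax|}_{c,c'}\big),\]
where the sum runs over the special edges. Every word of length between $1$ and $G$ has the form $x'ax$, and the lemma follows.
\end{proof}

To keep $Q$ small, we partition words into small classes. If $d\ge2^{1000}$, put $\ell=1$ and split the letters into \emph{families} of sizes between $\lfloor d^{1/1000}\rfloor$ and $2\lfloor d^{1/1000}\rfloor$. If $d<2^{1000}$, put $\ell=1000$ and take the single family $\{0^{997}101,\ 0^{997}111\}$.

A \emph{switch} in a linear or cyclic word is an occurrence of a member of a family. In both cases distinct switches never overlap. So replacing a switch by another member of its family preserves the positions and the families of all switches. The words obtained from a given word by such replacements form its \emph{class}. A class is thus a product of families, one for each switch. For words of length at most $N$ it has at most $d^{N/500}$ elements. Cyclic words are indexed by $\ZZ/N$ and are not taken up to rotation.

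Put $m=\lfloor N/100\rfloor$. A word is \emph{rich} if the class of each of its factors of length $m$ has at least $\delta^{-2}$ elements. This depends only on the class of the word.

\begin{lemma}\label{packing}
For each pair of rich classes $\cX,\cY$ of linear words of lengths $n_1,n_2$, let $U_{\cX,\cY}\subseteq\CC^{\cX\times\cY}$ be a general subspace of a prescribed dimension, which is at least $(1-O(\delta))|\cX||\cY|/N$. Let $U\subseteq V^{\ot(N-G)}$ be the direct sum of these subspaces. Then
\[\dim\cyc(V^{\ot G}\ot U)\ge(1-O(\delta))\,d^N/N.\]
\end{lemma}
\begin{proof}
\emph{Step 1: good classes.} Fix one member of each family. Each class has a \emph{standard word}, in which all switches take these values. Call a class $\Omega$ of cyclic words of length $N$ \emph{good} if it is rich and no factor of length $\lceil N/3\rceil$ occurs twice in its standard word. No nontrivial rotation fixes a good class.

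We claim that good classes contain all but a proportion $2\delta$ of the words. For $d\ge2^{1000}$ every word is rich. For $d<2^{1000}$, a factor of length $m$ contains $\lfloor m/1000\rfloor$ disjoint intervals of length $1000$. In a random word these are switches independently, with probability bounded below by an absolute constant. By Chernoff's bound the proportion of words that are not rich is exponentially small in $N$, hence at most $\delta$. Next, at most $N^2d^{N-\lceil N/3\rceil}$ words have a repeated factor of length $\lceil N/3\rceil$. Multiplying by the bound $d^{N/500}$ on the size of a class gives at most $\delta d^N$. The claim follows.

\emph{Step 2: reduction to one class.} For $o\in\ZZ/N$, cut the circle at $o$ into a window of length $G$ followed by two arcs of lengths $n_1$ and $n_2$. A switch is \emph{visible} from $o$ if it lies inside one of the two arcs, and \emph{hidden} otherwise. Fixing the hidden switches of $\Omega$ leaves a set $\{z\}\times\cX\times\cY$, where $z$ is the word in the window and $\cX,\cY$ are classes. Let $W_o\subseteq\CC^\Omega$ be the sum of the spaces $z\ot U_{\cX,\cY}$, placed at $o$, over all values of the hidden switches.

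The space $\cyc(V^{\ot G}\ot U)$ is a direct sum over rotation orbits of classes. The summand of a good class $\Omega$ is isomorphic to $\sum_oW_o$. So it suffices to show that
\begin{equation}\label{block}
\dim\sum_oW_o\ge(1-O(\delta))|\Omega|
\end{equation}
for every good $\Omega$. This is an open condition on the product of the Grassmannians. It is therefore enough to satisfy it for one $\Omega$ at a time.

A class $\cX$ cannot arise from two different positions $o$. Otherwise its standard word, with $\ell$ letters removed at each end, would occur twice in the standard word of $\Omega$. So we may choose the subspaces separately for each $o$.

\emph{Step 3: a choice for $\Omega$.} Take intervals $I_1,I_2,I_3$ of length $m$ starting at $0$, $5m$ and $10m$. Let $\Omega_i$ be the product of the families of the switches inside $I_i$, so that $|\Omega_i|\ge\delta^{-2}$. Let $H_i$ be the set of those $o$ for which $I_i$ lies in neither arc. These sets are disjoint, and $|H_i|\le2m+G\le N/6$.

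Lemma \ref{three} gives pairwise disjoint sets $A_o\subseteq\Omega$, each of density at least $(1-\delta)/N$. Membership in $A_o$ depends only on switches visible from $o$. So $A_o$ determines a subset $A_o'$ of each product $\cX\times\cY$ arising from $o$, and $A'_o$ does not depend on the hidden switches. Choose for $U_{\cX,\cY}$ a coordinate subspace of the prescribed dimension that contains $\CC^{A_o'}$ or is contained in it. Then $W_o$ contains at least $(1-O(\delta))|\Omega|/N$ words of $A_o$. This proves \eqref{block}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
\emph{Step 1: colours.} Put
\[C_0=\Big\lfloor d^{-g-1}\sqrt{(d-1)d^N/N}\Big\rfloor .\]
Then $C_0\ge1/\delta$ and $C_0/d^{n_i}\ge1/(dN)$. Give each rich class $\cX$ of length $n_1$ its own set of $\lfloor C_0|\cX|/d^{n_1}\rfloor$ \emph{left colours}. Likewise give each rich class $\cY$ of length $n_2$ its own set of $\lfloor C_0|\cY|/d^{n_2}\rfloor$ \emph{right colours}. Add unused colours so that there are exactly $C_0$ on each side.

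Rich classes have at least $\delta^{-2}$ elements, so each receives at least $1/\delta$ colours. The number of pairs of colours belonging to $(\cX,\cY)$ is therefore
\[\mu=(1-O(\delta))\,\frac{d-1}{d}\cdot\frac{|\cX||\cY|}{N}\ \ge\ \delta^{-2}.\]
Let $e_*<G$ be the least integer with $d^{e_*}\ge1/\delta$. Apply Lemma \ref{packing} with
\[\dim U_{\cX,\cY}=\sum_{e=0}^{e_*}\lfloor\mu/d^e\rfloor=(1-O(\delta))\,|\cX||\cY|/N .\]

Split a basis of $U_{\cX,\cY}$ into groups of sizes $\lfloor\mu/d^e\rfloor$. There are at most $\mu$ tensors $p\ot v$ with $v$ in the $e$-th group and $p$ a word of length $e$. Assign them to distinct pairs $(c,c')$ of colours of $(\cX,\cY)$, and call them $u^{G-e}_{c,c'}$. Set all other $u^t_{c,c'}$ equal to zero. Then
\[\sum_{c,c',t}V^{\ot t}\ot u^t_{c,c'}=V^{\ot G}\ot U.\]
For a left colour $c$ of $\cX$ put $\cX_c=\{px:|p|\le e_*,\ x\in\cX\}$. For a right colour $c'$ of $\cY$ put $\cY_{c'}=\cY$. These sets have at most $Q=2d\delta^{-1}d^{N/500}$ elements, and $2NQ\le\delta h$.

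\emph{Step 2: selecting colours.} Choose a basis of $\cyc(V^{\ot G}\ot U)$ among the vectors $\cyc(z\ot u^t_{c,c'})$, with $z$ a word. Attribute each basis vector to one pair $(c,c')$ from which it arises. Put
\[C=\min\Big\{C_0,\Big\lfloor\frac{D}{(1+\delta)h}\Big\rfloor\Big\}.\]
Since $D\ge d^{N/100}$, we have $C\ge1/\delta$.

Choose independent uniformly random injections of $\{1,\dots,C\}$ into the left colours and into the right colours. Keep the pairs of colours that come from two distinct elements of $\{1,\dots,C\}$. Each pair is kept with probability $C(C-1)/C_0^2$, so some choice keeps at least this proportion of the basis. By Lemma \ref{degen} the kept vectors span a subspace $E\subseteq\overline X$, and
\[\dim E\ge(1-O(\delta))\,\frac{C^2}{C_0^2}\cdot\frac{d^N}{N}.\]
If $C=C_0$, the right side is at least $(1-O(\delta))\dim\Cyc$. Otherwise we use
\[\frac{d^N}{NC_0^2}\ge\frac{d^{2g+2}}{d-1}\ge(d-1)h^2,\qquad Ch\ge(1-O(\delta))D,\]
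and get $\dim E\ge(1-O(\delta))((d-1)D^2+1)$. This proves the first assertion.

By Lemma \ref{basic}(3), the number $\lambda=\dim\overline X-\dim E+1$ is at most $O(\delta)dD^2+1$. So $16N^5\lambda\ln d\le D^2$ for large $N$, and Theorem \ref{criterion}(1) gives the second assertion.
\end{proof}

\subsection{Large physical dimension}\label{sec:letters}
In this section $N\ge3$ is fixed, and all implied constants may depend on $N$. The subspace that we construct is too small for the first condition of Theorem \ref{criterion}. However, its equations are spread evenly over the letters, so the second condition applies.

\begin{prop}\label{larged}
If $d$ is sufficiently large and $\uMPS(D,d-1,N)$ fills, then $(D,d,N)$ is not exceptional.
\end{prop}
\begin{proof}
By Lemma \ref{basic}(3) we have $(d-2)D^2+1\ge(d-1)^N/N$. Hence
\begin{equation}\label{Dbig}
D^2\ge(1-O(1/d))\,d^{N-1}/N.
\end{equation}
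Put $P=\lceil(\ln d)^2\rceil$ and $J=\lceil d^{3/4}\rceil$. Let $s$ be the least multiple of $P$ with $d':=2NsJ\ge d$. Then $d'=d(1+O(Pd^{-1/4}))$. We work with $d'$ letters. Each letter is a triple consisting of an \emph{index} in $\{1,\dots,s\}$, a \emph{type} in $\{1,\dots,2N\}$ and a \emph{copy number} in $\{1,\dots,J\}$. Let $A=\CC^{2N}$ be the span of the types.

\emph{Step 1: the subspace.} For each word $\xi$ of $N-1$ indices choose a subspace $U_\xi\subseteq A^{\ot(N-1)}$. If $P$ divides the sum of the indices, take $U_\xi=0$. Otherwise take a general subspace of dimension $(2N)^{N-1}/N$. Let $U\subseteq(\CC^{d'})^{\ot(N-1)}$ be the direct sum of the spaces $U_\xi$, taken over all $\xi$ and all words of copy numbers. Put $E'=\cyc(\CC^{d'}\ot U)$.

Call a word of length $N$ \emph{good} if its indices are distinct and $P$ divides no sum of $N-1$ of them. The $N$ cyclic factors of length $N-1$ of its index word are then distinct, so their spaces $U_\xi$ are chosen independently. By Lemma \ref{exact} and generality, $E'$ contains $\cyc(w)$ for every good word $w$. Thus $E'^\perp$ is supported on the words that are not good. Their load is at most
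\[\lambda=(N/P+N^2/s)\,d'^{N-1}=O(d^{N-1}/P).\]

\emph{Step 2: $E'$ lies in the closure of $\uMPS(D,d',N)$.} A \emph{reduced word} is a word of length $N-1$ in which the copy numbers of the first and last letters are erased. We have $U=U_{\rm red}\ot\CC^J\ot\CC^J$, where $U_{\rm red}$ lies in the span of the reduced words. Split reduced words into a left half of length $\lceil(N-1)/2\rceil$ and a right half of length $\lfloor(N-1)/2\rfloor$. Let $\nu_1$ and $\nu_2$ be the numbers of left and right halves, and put
\[C=\sqrt{(1-1/P)\nu_1\nu_2/N}.\]
Then $d^{1/4}=O(C)$ and $\nu_i=O(C\sqrt d)$.

Divide the indices into blocks of $P$ consecutive integers. An \emph{atom} is a set of halves obtained from one half by varying all its types, and varying the index of its outer letter within a block. On each side, group the atoms into \emph{classes} of $\lceil d^{3/5}\rceil$ atoms, where the last class may be smaller. There are $O(Cd^{-1/10})$ classes, each of size $O(Pd^{3/5})$. The space $U_{\rm red}$ is a direct sum of subspaces of the spaces $\CC^{\cX\times\cY}$, one for each left class $\cX$ and right class $\cY$. These subspaces have dimension $(1-1/P)|\cX||\cY|/N$.

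Give $\cX$ a set of $\lceil C|\cX|/\nu_1\rceil$ left colours, and give $\cY$ a set of $\lceil C|\cY|/\nu_2\rceil$ right colours. There are enough pairs of colours to assign the vectors of a basis of the summand of $(\cX,\cY)$ to distinct pairs. Call these vectors $u_{c,c'}$, and put $u_{c,c'}=0$ for all other pairs. Each side has $C(1+O(d^{-1/10}))$ colours.

Apply Lemma \ref{network}. Then replace each terminal, and each edge incident to it, by $J$ copies. On the $\kappa$-th copy of such an edge, restore the erased copy number as $\kappa$. The resulting graph has at most $CJ(1+O(d^{-1/10}))$ vertices. The square of this number is
\[\big(1-1/P+O(d^{-1/10})\big)\,d^{N-1}/N,\]
which is less than $D^2$ by \eqref{Dbig}. So the graph defines a tuple $M$ of $D\times D$ matrices.

All closed walks have length divisible by $N-1$, so $T_N(M)=0$. Hence the closure of $\uMPS(D,d',N)$ contains, for every tuple $B$, the tensor
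\[\lim_{\varepsilon\to0}\varepsilon^{-1}T_N(M+\varepsilon B)=\sum_{a,i,j}(B_a)_{ji}\,\cyc\Big(a\ot\sum_{|w|=N-1}(M_w)_{ij}\,w\Big).\]
As $i$ and $j$ run over the copies of the terminals, the inner sums span $U$. So these limits include all of $E'$.

\emph{Step 3.} Project to $d$ of the letters. The image $E$ of $E'$ is a linear subspace of $\overline X$, and $E^\perp\subseteq E'^\perp$. Since $(\ln d)/P\to0$, inequality \eqref{Dbig} gives $D^2\ge16N^5\lambda\ln d$ for large $d$. Theorem \ref{criterion}(2) completes the proof.
\end{proof}

\appendix
\section{A spanning pair of matrices}
Klep and \v{S}penko \cite{KS} showed that words of logarithmic length in generic matrices span the matrix algebra. For Corollary \ref{smallcor} we need an example with an additional property.

\begin{lemma}\label{pair}
Let $d=2$, $D\ge32$ and $k=\lceil\log_2D\rceil$. There is a pair $M\notin\cN_{24k}$ such that every nonempty word with $\tr M_w\neq0$ has more zeros than ones.
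\end{lemma}
\begin{proof}
For a nonempty set $\mathcal S\subseteq\{0,1\}^k$ we form a graph $\Gamma$ with all weights equal to $1$. Its vertices are the prefixes of the words of $\mathcal S$, including these words, and a separate copy of their proper suffixes. There is an edge $x\to xa$ with letter $a$ between prefixes. There is an edge $ax\to x$ with letter $a$ from a word of $\mathcal S$ or a proper suffix to the next shorter suffix. Each vertex has at most one incoming and at most one outgoing edge with a given letter. Let $\alpha$ be the empty prefix and $\omega$ the empty suffix.

For a single word, $\Gamma$ has $2k+1$ vertices. Adding a word adds at most $2k$ vertices, and the full set gives more than $D$. Since $D\ge5k+2$, we can choose $\mathcal S$ so that $\tau=D-1-|\Gamma|$ lies between $3k$ and $5k$. Add vertices $o,z_1,\dots,z_\tau$. Add edges $o\to\alpha$ and $\omega\to z_1$ with letter $1$, and edges $z_1\to\dots\to z_\tau\to o$ and $o\to o$ with letter $0$. Every cycle other than the loop has at most $2k+2<\tau$ ones and at least $\tau$ zeros. This gives the condition on traces.

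Put $j=8k$ and $v=e_o+\sum_ie_{z_i}$. Then $M_0^j=ve_o^{\mathsf T}$. Every vertex is reached from $o$ by a walk of length $j$, and a walk from $o$ is determined by its word. So $e_o^{\mathsf T}R_j(M)$ contains all row vectors.

Next, $M_0v=v$ and $M_1v=e_\omega$. Walking backwards from $\omega$ produces $e_i$, for $i=o$ and for every vertex $i$ of $\Gamma$, as $M_wv$ with $|w|\le2k+2$. The differences of the vectors $M_0^te_o$ for $t\le\tau$ give the vectors $e_{z_i}$. Padding words on the right with zeros, we get $R_j(M)v=\CC^D$. Thus $R_{3j}(M)$ contains the span of $R_j(M)\,ve_o^{\mathsf T}R_j(M)$, which is $\CC^{D\times D}$.
\end{proof}

\section{Two splitting lemmas}

\begin{lemma}\label{three}
Let $\Omega_1,\Omega_2,\Omega_3$ be finite sets with at least two elements each. Let $H_1,H_2,H_3\subseteq\ZZ/N$ be disjoint, with $|H_i|\le N/6$. Then there are pairwise disjoint sets $A_o\subseteq\Omega_1\times\Omega_2\times\Omega_3$ for $o\in\ZZ/N$, each of density at least $1/N-1/\min_i|\Omega_i|$, such that $A_o$ does not depend on the $i$-th coordinate when $o\in H_i$.

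If all $|\Omega_i|=2N$, it is enough that $|H_i|\le N/4$, and all densities can be taken equal to $1/N$.
\end{lemma}
\begin{proof}
Choose $B_i\subset\Omega_i$ with $\lfloor|\Omega_i|/2\rfloor$ elements. With indices modulo $3$, put
\[S_i=\{(v_1,v_2,v_3):v_{i+1}\in B_{i+1},\ v_{i+2}\notin B_{i+2}\}.\]
These three sets are disjoint. They have density at least $1/6$, and exactly $1/4$ if all $|\Omega_i|$ are even. For the elements $o\in H_i$ take disjoint subsets $A_o\subseteq S_i$, each defined by $\lfloor|\Omega_{i+1}||\Omega_{i+2}|/N\rfloor$ values of $(v_{i+1},v_{i+2})$. Give each remaining $o$ a set of $\lfloor|\Omega_1||\Omega_2||\Omega_3|/N\rfloor$ unused points. This is possible because no set has density more than $1/N$.
\end{proof}

\begin{lemma}\label{exact}
Let $N\ge3$ and $A=\CC^{2N}$. For each position $o$ there is a subspace $U_o$ of the tensor product of the factors of $A^{\ot N}$ other than the $o$-th, with $\dim U_o=(2N)^{N-1}/N$, such that
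\[A^{\ot N}=\sum_oA\ot U_o.\]
In the $o$-th summand, the factor $A$ is placed in position $o$.
\end{lemma}
\begin{proof}
For $N\ge4$, apply Lemma \ref{three} with $H_i=\{i\}$, where $\Omega_i$ is the basis of the $i$-th factor. Take the corresponding coordinate subspaces.

Let $N=3$. Write each factor as a direct sum of three copies of $\CC^2$, numbered by $s_p\in\{0,1,2\}$ in position $p$. Put $\epsilon_p=1$ if $s_p=0$, and $\epsilon_p=0$ otherwise. Define $U_1,U_2,U_3$ as direct sums of general subspaces
\[U_1(s_2,s_3),\quad U_2(s_1,s_3),\quad U_3(s_1,s_2)\ \subseteq\ \CC^2\ot\CC^2\]
of dimensions $1+\epsilon_2$, $1+\epsilon_1$ and $2-\epsilon_1-\epsilon_2$. Then each $U_o$ has dimension $12$.

For a fixed triple $(s_1,s_2,s_3)$, the three dimensions are $(2,2,0)$ or a permutation of $(1,1,2)$. By generality it suffices to span $(\CC^2)^{\ot3}$ by one choice in each case. For $(2,2,0)$ take $\CC^2\ot e_0$ and $\CC^2\ot e_1$, where $e_0$ and $e_1$ are in position $3$. For $(1,1,2)$ let both lines be spanned by $e_0\ot e_1-e_1\ot e_0$. Together they give the kernel of the symmetrization map onto binary cubics. The plane spanned by $e_0\ot e_0$ and $e_1\ot e_1$ then gives all four cubic monomials.
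\end{proof}

\end{document}
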